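# Dynamical zeta functions for chaotic lattice field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang and Cvitanović count the periodic states of a deterministic lattice field theory with the Lind zeta function of its space group, and ask for a dynamical counterpart of that function. We construct one, with each state weighted by its inverse Hill determinant, for polynomial theories at large mass, in every dimension $d$ and for every space group of the hypercubic lattice.

For $d=1$ we evaluate it in closed form, time reversal included, and continue it to the whole plane. For the translation group in $d\ge2$ we find all zeros of $1/\zeta$ and prove that it has a circular natural boundary. In the $\phi^4$ theory the leading zero is that of the one-dimensional theory, and the natural boundary is that of the two-dimensional theory, whatever $d$ is. The leading singularity therefore does not give the infinite-volume escape rate. We recover that rate from an exponentially convergent product over reflection-symmetric states.

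*Keywords:* chaotic field theory, periodic orbits, Hill determinant, Lind zeta function, time reversal, natural boundary

---

Suppose that someone hands you a list of all periodic patterns of a turbulent field and asks for the field's mean value. The list is not enough, for you must also know how much each pattern matters. In temporal chaos the recipe is familiar: weigh each orbit by its inverse instability, assemble a zeta function, and look for its leading singularity. Does the recipe survive in spacetime?

Liang and Cvitanović [1] identified the two ingredients. A state is weighted by its inverse Hill determinant, and states are organized by the subgroups of a space group. Their zeta functions only count, however, and they close by noting that a dynamical analogue of the Lind zeta function [2] is missing, in one dimension as well as in several. Their sequel [3] proposes a product over prime orbits for translations of the plane, with modified weights. We know of no theorem on its singularities for a nonlinear theory.

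Here we keep the Hill determinants. Section 1 defines the zeta function for any space group. Section 2 evaluates it for time-reversible theories in one dimension (Theorem 1). Section 3 turns shadowing into an inequality, from which section 4 derives the zeros and the natural boundary for $d\geq 2$ (Theorem 2). Section 5 shows that the familiar recipe then fails, for the weights of [3] as well (Theorem 3). Section 6 gives a replacement that converges (Theorem 4). Section 7 lists what remains open, and Appendix A reviews earlier work.

## 1. Deterministic lattice field theory

A lattice state is a real field $\Phi=\{\phi_x\}$ on $\mathbb Z^d$ that solves

$$F[\Phi]_x=-\Box\phi_x+\mu^2W(\phi_x)=0,\qquad \Box\phi_x=\sum_{|y-x|=1}(\phi_y-\phi_x).\tag{1}$$

Here $W$ is a real polynomial of degree $q\ge2$ with $q$ simple real roots. The $\phi^3$ and $\phi^4$ theories of [1] have $W=\frac14-\phi^2$ and $W=\phi-\phi^3$; we absorb their factor $1/d$ into $\mu^2$. We write $\epsilon=1/\mu^2$, and measure lattice vectors in the $\ell^1$ norm.

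### 1.1. Dynamical zeta function

Let $G$ be a group of isometries of $\mathbb Z^d$ that contains all translations, and let $H\le G$ have finite index. An $H$-invariant field is a function on the finite set $X_H$ of $H$-orbits of sites. The map $F$ takes such fields to such fields. Let $\mathcal J_H$ be the Jacobian matrix of this restricted map. For $d=1$ these are the periodic and the symmetry-reduced orbit Jacobian matrices of [1].

The partition sum of the cell $X_H$ is

$$Z_H=\int\prod_{x\in X_H}d\phi_x\,g(\phi_x)\,\delta(F[\Phi]_x)=\sum_{\Phi}\frac{\prod_{x\in X_H} g(\phi_x)}{|\mathrm{Det}\,\mathcal J_H[\Phi]|},\tag{2}$$

summed over $H$-invariant lattice states. The function $g$ is entire, and positive on the real axis. The choice $g=1$ gives escape rates, and $g=e^{j\phi}$ inserts a source.

> **Definition.** The *dynamical zeta function* of the theory is
> $$\zeta_G(t)=\exp\sum_{H}\frac{Z_H}{[G:H]}\,t^{[G:H]},\tag{3}$$
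> where $H$ runs over the subgroups of finite index.

Setting every weight in (2) to 1 gives back the counting zeta function of [1].

### 1.2. Hill determinants are residues

We say that a real polynomial $U$ of degree $q$ *has real branches on* $|v|\le\rho$ if $U(\psi(v))=v$ has $q$ distinct solutions $\psi_1,\dots,\psi_q$, holomorphic near this disc and real for real $v$. Their images are disjoint; call the union $\Omega$. Let $d\nu$ be the measure $g(\phi)\,d\phi/2\pi i$ on the $q$ loops $\psi_\alpha(|v|=\rho)$, with loop $\alpha$ multiplied by the sign of $\psi_\alpha'(0)$.

> **Lemma 1.** Let $X$ be finite, and let $\ell_x$ be real linear forms with $|\ell_x|<\rho$ on $\Omega^X$. The system $U(\phi_x)=\ell_x(\Phi)$, $x\in X$, has one real solution for each choice of a branch at every site, and no other solutions. If $\mathcal J$ is its Jacobian matrix, then
> $$\sum_\Phi\frac{\prod_xg(\phi_x)}{|\mathrm{Det}\,\mathcal J|}=\int\prod_{x}\frac{d\nu(\phi_x)}{U(\phi_x)-\ell_x(\Phi)}.\tag{4}$$

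*Proof.* Let $f$ be holomorphic near the closed polydisc of radius $\rho$, and map it into the open one. We claim that $f$ has a unique fixed point $v^*$, that $\det(1-f'(v^*))\neq0$, and that for holomorphic $A$

$$\oint A(v)\prod_x\frac{dv_x}{2\pi i\,(v_x-f_x(v))}=\frac{A(v^*)}{\det(1-f'(v^*))}.$$

By Rouché's theorem, $v_1-f_1(v)$ has exactly one zero in $v_1$. This zero is simple, and holomorphic in the other variables. Taking the residue gives a factor $1/(1-\partial_1f_1)$, and leaves the same problem for a map $\tilde f$ in one variable fewer. The Schur complement formula gives $\det(1-f')=(1-\partial_1f_1)\det(1-\tilde f')$, and the claim follows by induction.

Now choose branches, put $\phi_x=\psi_{\alpha_x}(v_x)$, and take $f_x=\ell_x(\Phi)$. The fixed point is real by uniqueness. The determinant is positive, since it cannot vanish as $f$ is scaled down to 0. As $\mathcal J=(1-f')\,\mathrm{diag}\,U'(\phi_x)$ and $\psi'=1/U'$, summing over branches gives (4).

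Modulo the equations, every polynomial reduces to one of degree less than $q$ in each variable. There are therefore at most $q^{|X|}$ solutions, and we have found them all. ∎

In both applications below, the denominators in (4) are bounded away from zero uniformly in $H$. Since $|X_H|\le[G:H]$, we get $Z_H\le C^{[G:H]}$. The number of subgroups of a space group grows polynomially with the index, so (3) converges near $t=0$.

## 2. Time reversal

For $d=1$, equation (1) reads

$$P(\phi_x)=\phi_{x-1}+\phi_{x+1},\qquad P=\mu^2W+2\phi .$$

Substituting $\phi\to c+R\phi$ and dividing by $R$ preserves this form and all Hill determinants. We assume that, after such a substitution,

> **(H)** $P$ has real branches on $|v|\le2$, and they take values in $|\phi|<1$.

By compactness the branches then extend to $|v|\le\rho$ for some $\rho>2$, with values in $|\phi|\le r<1$.

The $\phi^3$ theory is equivalent to the Hénon form $P=a\phi^2-1$, with $a=\mu^4/4-1$. Taking $R$ just below $1/2$ shows that (H) holds for $a>8$, that is, for $\mu^2>6$.

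In the $\phi^4$ theory, $|P(\phi)|>2R$ for $|\phi|\ge R$ as soon as $R^2>1+4/\mu^2$. The critical values exceed $2R$ in modulus if $R^2<(\mu^2+2)^3/27\mu^2$. Both conditions can be met when $\mu^2>4$, so (H) holds there.

### 2.1. A transfer matrix and two mirrors

Define the single-site moments $c_{ij}=\int\phi^iP^{-j-1}d\nu$. On pairs $I=(i,j)$ of nonnegative integers define a symmetric matrix and two vectors,

$$M_{(i,j),(k,l)}=\binom{j+l}{j}c_{i+k,\,j+l},\qquad \mathsf e_{(i,j)}=2^jc_{ij},\qquad \mathsf o_{(i,j)}=\delta_{ij}.$$

Let $S$ be the swap $(i,j)\mapsto(j,i)$, and put $\mathcal L=SM$. For the Hénon form with $g=1$, the moments vanish for odd $i$, and for even $i$

$$c_{ij}=R^{j-i}a^{-(i+1)/2}\binom{(i-1)/2}{j}.$$

> **Theorem 1.** Under (H), the translation group has $\zeta_{C_\infty}(z)=1/\det(1-z\mathcal L)$, and the group of translations and reflections has
> $$\zeta_{D_\infty}(t)=\frac{e^{h(t)}}{\sqrt{\det(1-t^2\mathcal L)}},\tag{5}$$
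> $$h(t)=t\,\mathsf e^{\top}\mathsf o+\frac{t^2}{2}\,\mathsf e^\top S\mathsf e+\frac{t^2}{2}\,(\mathsf o+tS\mathsf e)^\top M(1-t^2\mathcal L)^{-1}(\mathsf o+tS\mathsf e).\tag{6}$$
> Both $\det(1-t^2\mathcal L)$ and $h(t)\det(1-t^2\mathcal L)$ are entire, with $n$th Taylor coefficient $O(e^{-cn^{3/2}})$ for some $c>0$.
>
> The determinant $\det(1-z\mathcal L)$ has a smallest positive zero $z_0$. The series $\log\zeta_{D_\infty}$ has radius of convergence $\sqrt{z_0}$, and $h$ has a pole at $t=\sqrt{z_0}$.

### 2.2. Gluing sites

The group $D_\infty$ has one translation subgroup of index $2n$, with partition sum $Z_n$, and $n$ dihedral subgroups of index $n$. The cell of a dihedral subgroup is a segment. Each end is either a site mirror, with equation $P(\phi_0)=2\phi_1$, or a bond mirror, with equation $P(\phi_1)=\phi_1+\phi_2$.

For $n=2m+1$ there is one mirror of each kind, and the segment has $m+1$ sites. For $n=2m$, half of the subgroups have two site mirrors and $m+1$ sites, and half have two bond mirrors and $m$ sites. Following [1], we label these three cases $o$, $ee$ and $eo$. Then (3) becomes

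$$\log\zeta_{D_\infty}=\sum_{n}\frac{Z_n}{2n}t^{2n}+\sum_{n\ \rm odd}Z^o_n\,t^n+\frac12\sum_{n\ \rm even}(Z_n^{ee}+Z_n^{eo})\,t^n.\tag{7}$$

Apply (4) with $U=P$, and expand each denominator in the uniformly convergent series

$$\frac1{P(\phi_x)-\phi_{x-1}-\phi_{x+1}}=\sum_{j,l\ge0}\binom{j+l}{j}\frac{\phi_{x-1}^{\,j}\,\phi_{x+1}^{\,l}}{P(\phi_x)^{j+l+1}}.$$

Site $x$ sends powers $j,l$ to its left and right neighbours, and receives powers $i,k$ from them. Its integral is $M_{(i,j),(k,l)}$. What one site sends across a bond the other receives, so each bond carries an $S$. A site mirror sends both powers the same way, and its integral is $\mathsf e$. At a bond mirror a site receives what it sends, which is contraction with $\mathsf o$. Therefore

$$Z_n=\mathrm{tr}\,\mathcal L^n,\quad Z^o_{2m+1}=\mathsf e^\top\mathcal L^m\mathsf o,\quad Z^{ee}_{2m}=\mathsf e^\top\mathcal L^{m-1}S\mathsf e,\quad Z^{eo}_{2m}=\mathsf o^\top M\mathcal L^{m-1}\mathsf o.$$

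The matrix $M\mathcal L^{m-1}$ is symmetric, so expanding (6) reproduces the last two sums in (7). This proves (5) as an identity of power series.

As a check, the Hénon moments give $\mathsf e^\top\mathsf o=\sum_j2^jc_{jj}=(a+1)^{-1/2}$. There are indeed two fixed points, each with Hill determinant $\pm2\sqrt{a+1}$.

### 2.3. Convergence of the cycle expansion

Put $\kappa=\max(r,2/\rho)<1$ and $|I|=i+j$. From $|c_{ij}|\le Cr^i\rho^{-j}$ we get

$$|M_{II'}|\le C\kappa^{|I|+|I'|},\qquad |\mathsf e_I|\le C\kappa^{|I|}.$$

Let $b,b'\in\{\mathsf o,S\mathsf e\}$, and put $\mathcal L'=\mathcal L+b\,(Mb')^\top$. After conjugation by $\mathrm{diag}\,\kappa^{|I|/2}$, the entries of $\mathcal L$ and $\mathcal L'$ are bounded by $C\kappa^{(|I|+|I'|)/2}$. Both are then trace class.

By Hadamard's inequality, a principal minor on indices $I_1,\dots,I_n$ is at most $n^{n/2}C^n\kappa^{\sum|I_s|}$. For $n\ge2$ distinct pairs, $\sum|I_s|\ge c\,n^{3/2}$. Use half of the exponent for this bound and half to sum over the indices. The $n$th coefficient of either Fredholm determinant is then $O(e^{-c'n^{3/2}})$. The rank-one identity

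$$z\,b'^\top M(1-z\mathcal L)^{-1}b\;\det(1-z\mathcal L)=\det(1-z\mathcal L)-\det(1-z\mathcal L')$$

transfers this bound to $h(t)\det(1-t^2\mathcal L)$.

### 2.4. The leading singularity

Fix the branches on $m\ge3$ sites. The ring and the three kinds of segment differ only in their two end equations. Interpolate the forms $\ell_x$ linearly from the $eo$ segment to any of the other three, and denote the derivative along the interpolation by a dot.

Lemma 1 applies throughout. The solution also persists, holomorphically and with $|\phi_x|<1$, if complex constants smaller than $\rho-2$ are added to the $\ell_x$. Cauchy's estimate then gives $\|\mathcal J^{-1}\|_\infty\le1/(\rho-2)$. The matrix $\mathcal J$ becomes symmetric when its end rows are divided by suitable numbers in $[1,2]$, so $\|\mathcal J^{-1}\|_1\le2/(\rho-2)$.

It follows that $\dot\Phi=\mathcal J^{-1}\dot\ell(\Phi)$ has bounded $\ell^1$ norm, and that the absolute values of the entries of $\dot{\mathcal J}$ have bounded sum. Hence the logarithmic derivative of the weight,

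$$\sum_x\frac{g'(\phi_x)}{g(\phi_x)}\,\dot\phi_x-\mathrm{Tr}\,\mathcal J^{-1}\dot{\mathcal J},$$

is bounded independently of $m$ and of the branches. So $Z^{eo}_{2m}$, $Z^o_{2m-1}$ and $Z^{ee}_{2m-2}$ all lie within constant factors of $Z_m$.

The series $h(t)$ and $-\log\det(1-t^2\mathcal L)$ therefore have the same radius of convergence. It is finite, because every weight on $m$ sites is at least $C^{-m}$. Both series have nonnegative coefficients, so by Pringsheim's theorem both are singular at the positive point of their circle of convergence. That point is a zero of the determinant and a pole of $h$. This completes the proof of Theorem 1. ∎

**Time reversal, summarized.** One matrix determines the periodic states and all three kinds of symmetric states. The symmetric states supply the strongest singularity of $\zeta_{D_\infty}$, an essential one.

## 3. Shadowing

Now let $d$ be arbitrary and $\epsilon$ small. Apply Lemma 1 with $U=W$ and $\ell_x=\epsilon\Box\phi_x$, choosing $\rho$ below the moduli of the critical values of $W$. Put

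$$N_0=\sum_{W(\phi)=0}\frac{g(\phi)}{|W'(\phi)|},\qquad\langle f\rangle=\frac1{N_0}\int\frac{f\,d\nu}{W},$$

so that $\langle1\rangle=1$. With an independent average at each site,

$$Z_H=(\epsilon N_0)^{|X_H|}\Big\langle\prod_{x\in X_H}\Big(1-\frac{\epsilon\,\Box\phi_x}{W(\phi_x)}\Big)^{-1}\Big\rangle .\tag{8}$$

A Hill determinant couples all sites of its cell, but the interaction in (8) has finite range.

Draw $2d$ arrows from each site of $X_H$ to the orbits of its neighbours. Some of them may be loops. Let $\Gamma$ denote a finite, nonempty, connected set of arrows, with $|\Gamma|$ arrows and vertex set $V(\Gamma)$. Appendix B proves the following.

> **Lemma 2.** There are $\epsilon_0>0$ and functions $u(\Gamma)$, analytic in $|\epsilon|<\epsilon_0$, that depend only on the directed multigraph $\Gamma$ and vanish if it has a loop. With $\theta=|\epsilon|/\epsilon_0$, they satisfy
> $$\log Z_H=|X_H|\log(\epsilon N_0)+\sum_\Gamma u(\Gamma),\qquad\sum_{\Gamma:\,x\in V(\Gamma),\,|\Gamma|\ge k}|u(\Gamma)|\le\theta^k.\tag{9}$$
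> The bound also holds on quotients by subgroups of infinite index.

For any subgroup $K\le\mathbb Z^d$, define the *pressure* of the theory on $\mathbb Z^d/K$ by

$$p_K=\log(\epsilon N_0)+\sum_{\Gamma:\,0\in V(\Gamma)}\frac{u(\Gamma)}{|V(\Gamma)|}.$$

For a Bravais lattice $L$ of index $n$, translation invariance gives $Z_L=e^{np_L}$.

Suppose that $K\subset K'$, and that every vector of $K'\setminus K$ has length at least $\lambda$. A cycle of fewer than $\lambda$ arrows in $\mathbb Z^d/K'$ lifts to a cycle in $\mathbb Z^d/K$. Conversely, distinct sites of $\mathbb Z^d/K$ fewer than $\lambda$ steps apart stay distinct under projection. The sets $\Gamma$ through 0 with $|\Gamma|<\lambda$ are thus the same in both quotients, and (9) gives the *shadowing inequality*

$$|p_K-p_{K'}|\le2\theta^{\lambda}.\tag{10}$$

In particular, $p_K$ is the limit of $p_L$ for $L=K+N\mathbb Z^d$, as $N$ runs through the factorials. The infinite-volume pressure is $p^{(d)}=p_{\{0\}}$. For $g=1$ it is minus the escape rate per site.

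## 4. Zeta function in $d$ dimensions

Let $d\ge2$ and $\zeta=\zeta_{\mathbb Z^d}$. A subgroup $K$ has *codimension* $s$ if $\mathbb Z^d/K\cong T\times\mathbb Z^s$ with $T$ finite; we write $m_K=|T|$. The quotient is a tube if $s=1$ and a slab if $s=2$. Put

$$p_*=\sup_{\mathrm{codim}\,K\ge2}p_K,\qquad\delta_K=p_K-p_*,\qquad\mathcal K=\{K:\ \mathrm{codim}\,K=1,\ \delta_K>0\}.$$

For $d=2$, $p_*$ is the infinite-volume pressure.

> **Theorem 2.** Let $\epsilon>0$ be so small that $4R^{d-1}\theta^R\le\log(1/\theta)$ for all integers $R\ge1$. Then $1/\zeta$ is holomorphic in the disc $|z|<e^{-p_*}$, where
> $$\frac1{\zeta(z)}=E(z)\prod_{K\in\mathcal K}\frac{1-(ze^{p_K})^{m_K}}{1-(ze^{p_*})^{m_K}}.\tag{11}$$
> The product converges locally uniformly, and $E$ is holomorphic and has no zeros. The function $\zeta$ has no meromorphic continuation across any point of the circle $|z|=e^{-p_*}$.

Throughout the proof, $\xi=ze^{p_*}$, and $L$ is a lattice of index $n$. A quantity is *negligible* if it is $O(n^{-N})$ for every $N$, uniformly in $L$. It remains negligible when summed over all $L$ of index $n$.

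### 4.1. Counting sublattices

We need three facts. Let $R(K)$ be the least $R$ such that the vectors of $K$ of length at most $R$ span $\mathbb RK$.

**(i)** If $R(K)\le R$, then $K$ has a basis of vectors of length at most $dR$ [4, ch. V]. There are thus at most $(2dR+1)^{d^2}$ such subgroups. Each has $m_K\le R^d$, since $m_K$ is at most the covolume of $K$ in its span.

**(ii)** Let $\sigma_s(k)$ count the subgroups of index $k$ in $\mathbb Z^s$, with $\sigma_s=0$ at non-integers. Hermite normal form gives

$$\sigma_1=1,\qquad\sigma_s(k)=\sum_{ij=k}\sigma_{s-1}(i)\,j^{s-1}\le k^{s-1+o(1)}.\tag{12}$$

Let $K$ have codimension $s$. A lattice $L\supset K$ is specified by the subgroup $T'=(L/K)\cap T$, the projection of $L/K$ to $\mathbb Z^s$, and a homomorphism from that projection to $T/T'$. So at most $m_K^{2d}\,n^{\max(s-1,0)+o(1)}$ lattices of index $n$ contain $K$.

Call $K$ a *section* of $L$ if $L\cap\mathbb RK=K$, that is, if $T'=0$. Exactly $m_K^s\,\sigma_s(n/m_K)$ lattices of index $n$ have the section $K$.

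**(iii)** Let $K$ have codimension 1. Intersecting $K$ with the span of its vectors shorter than $R(K)$ gives a subgroup of codimension at least 2. By (10),

$$\delta_K\le2\theta^{R(K)}.\tag{13}$$

With (i), this gives $\sum_{K\in\mathcal K}\delta_K<\infty$.

### 4.2. Tubes give the zeros

Let $\lambda_1\le\dots\le\lambda_d$ be the successive minima of $L$, attained by independent vectors $v_1,\dots,v_d$. Hadamard's inequality gives $n\le\lambda_1\cdots\lambda_d$, and so $\lambda_d\ge n^{1/d}$.

Let $K_L$ be the section of $L$ in the span of $v_1,\dots,v_{d-1}$. Then $R(K_L)=\lambda_{d-1}$, and every vector of $L\setminus K_L$ has length at least $\lambda_d$. By (13) and the hypothesis on $\theta$,

$$n\delta_{K_L}\le2\lambda_d\,\lambda_{d-1}^{d-1}\,\theta^{\lambda_{d-1}}\le\tfrac12\lambda_d\log(1/\theta).$$

Together with (10), this gives $|e^{n\delta_L}-e^{n\delta_{K_L}}|\le Cn\theta^{\lambda_d/2}$, which is negligible.

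Any other section $K$ of codimension 1 has $R(K)\ge\lambda_d$. By (i) and (13), the sum of $e^{n\delta_K}-1$ over those that lie in $\mathcal K$ is negligible. Considering the two signs of $\delta_{K_L}$ in turn, we obtain

$$e^{n\delta_L}=\min(1,e^{n\delta_L})+\sum_{\substack{K\in\mathcal K\\ K\ \text{a section of}\ L}}(e^{n\delta_K}-1)+\text{negligible}.$$

Sum this over $L$, using (ii) with $s=1$:

$$\xi\frac{d}{d\xi}\log\zeta=\sum_n\beta_n\xi^n+\sum_{K\in\mathcal K}m_K\sum_{k\ge1}(e^{km_K\delta_K}-1)\,\xi^{km_K},\tag{14}$$

$$\beta_n=\sum_{L}\min(1,e^{n\delta_L})+\text{negligible}.$$

The $\beta_n$ grow at most polynomially, so $E=\exp(-\sum\beta_n\xi^n/n)$ is holomorphic and zero-free in $|\xi|<1$.

If $|\xi|\le e^{-\eta}$ and $\delta_K\le\eta/2$, the term of $K$ in (14) is bounded by

$$\delta_K\,m_K^2\sum_kk\,e^{-km_K\eta/2}\le4\delta_K/\eta^2.\tag{15}$$

This bound is summable, and for fixed $\eta$ it applies to all but finitely many $K$. Integrating (14) gives (11), with a locally uniformly convergent product.

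### 4.3. Slabs give the remainder

Say that $K_j\to K$ if $K_j$ and $K$ eventually agree in every ball. Every sequence of subgroups has a convergent subsequence. Since $K$ is finitely generated, eventually $K\subset K_j$, and (10) gives $p_{K_j}\to p_K$. Only finitely many subgroups of the same rank contain $K$. So if the $K_j$ are distinct, their limit eventually has strictly larger codimension than they do.

It follows that the supremum $p_*$ is attained. Let $s\ge2$ be the largest codimension at which it is attained, and let $\mathcal M$ be the set of maximizers of codimension $s$. Then $\mathcal M$ is finite, and there is $\eta_0>0$ such that

$$\delta_K\le-\eta_0\quad\text{whenever }\mathrm{codim}\,K\ge s\text{ and }K\notin\mathcal M.\tag{16}$$

If either assertion failed, a limit of distinct subgroups would be a maximizer of codimension greater than $s$.

Let $K^L$ be the subgroup generated by the vectors of $L$ of length at most $\log^2n$. By (10), $n|\delta_L-\delta_{K^L}|$ is negligible. There are three cases.

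- If $\mathrm{codim}\,K^L<s$, then $L$ contributes at most 1 to $\beta_n$. By (i) and (ii), there are at most $n^{s-2+o(1)}$ such lattices.
- If $K^L$ is covered by (16), the contribution is negligible.
- If $K^L\in\mathcal M$, the contribution is 1, up to a negligible error.

Let $K\in\mathcal M$, and let $n$ be large. The finitely many groups between $K$ and $\mathbb RK\cap\mathbb Z^d$ are then generated by vectors shorter than $\log^2n$. Hence $K^L=K$ implies that $K$ is a section of $L$. Conversely, if $K$ is a section of $L$, then either $K^L=K$ or $L$ belongs to the first case. By (ii),

$$\beta_n=\sum_{K\in\mathcal M}m_K^s\,\sigma_s(n/m_K)+O(n^{s-2+o(1)}).\tag{17}$$

### 4.4. Natural boundary

Let $\omega$ be a root of unity, and let $\xi=\omega e^{-\eta}$ with $\eta\downarrow0$. By (12),

$$\eta^s\sum_k\sigma_s(k)\xi^{mk}=\sum_i\sigma_{s-1}(i)\,\eta^s\sum_jj^{s-1}\xi^{mij}\ \longrightarrow\ (s-1)!\sum_{i:\,\omega^{mi}=1}\frac{\sigma_{s-1}(i)}{(mi)^s}>0.$$

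The limit may be taken term by term, because the $i$th term is bounded by the summable quantity $C\sigma_{s-1}(i)/i^s$. The error in (17) contributes $o(\eta^{-s})$. The first sum in (14) is therefore asymptotic to $c_\omega\eta^{-s}$, with $c_\omega>0$.

We must check that the second sum cannot cancel it. Given a small $\eta'$, let $N$ be the number of $K\in\mathcal K$ with $\delta_K>\eta'/2$. By (i) and (13), both $N$ and the corresponding $m_K$ are bounded by a power of $\log(1/\eta')$. Choose $\eta\in[\eta',2\eta']$ at distance at least $\eta'/(2N+2)$ from all these $\delta_K$.

Once its geometric series are summed, each of these $N$ terms is bounded by

$$m_K+\frac1{|\eta-\delta_K|}+\frac1\eta .$$

Their total is $o(\eta^{-2})$. By (15) and the summability of the $\delta_K$, the remaining terms also total $o(\eta^{-2})$.

So $|\zeta'/\zeta|$ grows like $\eta^{-s}$, with $s\ge2$, along a sequence of points $\xi\to\omega$. The logarithmic derivative of a meromorphic function has only simple poles, so $\zeta$ is not meromorphic at $\xi=\omega$. Roots of unity are dense in the circle, and Theorem 2 follows. ∎

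## 5. What does the leading singularity measure?

> **Theorem 3.** Let $d\ge2$ and $g=1$, and let $\epsilon>0$ be sufficiently small.
>
> (a) In the $\phi^4$ theory, $p^{(k)}=\log(2\epsilon)-2k\epsilon+O(\epsilon^2)$ for $1\le k\le d$. The zero of $1/\zeta_{\mathbb Z^d}$ nearest the origin is $z=e^{-p^{(1)}}$, with multiplicity $d$. The natural boundary is $|z|=e^{-p^{(2)}}$.
>
> (b) In the $\phi^3$ and $\phi^4$ theories, for every space group $G$, the radius of convergence $t_G$ of $\log\zeta_G$ satisfies $t_G^{[G:\mathbb Z^d]}<e^{-p^{(d)}}$.
>
> (c) In the $\phi^4$ theory, the radius of convergence of $\log\zeta_{\mathbb Z^d}$ remains smaller than $e^{-p^{(d)}}$ if Hill determinants are replaced by the infinite-lattice weights of [3].

By (9), $p_K-\log(\epsilon N_0)$ is analytic and bounded by 1 in $|\epsilon|<\epsilon_0$. Its Taylor remainders are therefore uniform in $K$. We compute its first coefficients from (8) on finite quotients, and pass to general $K$ by (10).

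Let $D_K$ be the number of unit vectors $\pm e_i$ that do not lie in $K$. Both theories have $N_0=2$.

### 5.1. The $\phi^4$ theory

Residues give $\langle\phi\rangle=0$ and $\langle\phi/W\rangle=1$. The first-order term per site in (8) is $\epsilon D_K(\langle\phi\rangle\langle1/W\rangle-\langle\phi/W\rangle)$, so

$$p_K=\log(2\epsilon)-\epsilon D_K+O(\epsilon^2).\tag{18}$$

If $K$ has codimension at least $k$, then $D_K\ge2k$. Equality holds exactly when $K$ is generated by $d-k$ coordinate vectors, and the quotient is then the $k$-dimensional theory at the same $\mu^2$. Thus $p_*=p^{(2)}$, and the tubes of largest pressure are the $d$ quotients by coordinate hyperplanes, each with $m_K=1$. Theorem 2 now gives (a).

### 5.2. The $\phi^3$ theory

Let $A_y$ be the number of unit vectors in a nonzero class $y\in\mathbb Z^d/K$, and put $Q_K=\sum_yA_y^2$. Moments odd in $\phi$ vanish, so (8) has no first-order term. For $j=0,1,2$, the branches $\pm\sqrt{1/4-v}$ give

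$$\langle W^{-j}\rangle=1,\ 2,\ 6,\qquad\langle\phi^2W^{-j}\rangle=\tfrac14,\ -\tfrac12,\ -\tfrac12 .$$

At second order, a single factor of (8) contributes $\frac32Q_K-\frac12D_K^2$. Pairs of factors contribute $\frac12(D_K^2-Q_K)$ per site through a common neighbour, and $D_K^2$ per site by being neighbours themselves. Hence

$$p_K=\log(2\epsilon)+\epsilon^2(D_K^2+Q_K)+O(\epsilon^3).\tag{19}$$

The infinite lattice and the tube $K=\{x:\sum_ix_i=0\}$ both have $D_K=2d$. They have $Q_K=2d$ and $Q_K=2d^2$, respectively.

In both theories, then, some tube has $p_K>p^{(d)}$. All terms of (3) are positive, and the lattices $K+N\mathbb Z^d$ alone force $t_G^{[G:\mathbb Z^d]}\le e^{-p_K}$. This proves (b).

### 5.3. Infinite-lattice weights

In [3] an $L$-periodic state has weight $e^{-n\Lambda}$. Its stability exponent $\Lambda$ is the limit of $\log|\mathrm{Det}\,\mathcal J_{NL}|$ per site as $N\to\infty$, evaluated by Bloch's theorem.

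Label a state by the roots $a_x$ of $W$ to which it tends as $\epsilon\to0$. Uniformly in the state,

$$\phi_x=a_x+\epsilon\,\frac{\Box a_x}{W'(a_x)}+O(\epsilon^2).$$

Write $\mathcal J_{NL}=\mu^2\,\mathrm{diag}\,W'(a_x)\,(1+B)$, where $\|B\|_\infty=O(\epsilon)$. Then $\log\det(1+B)$ equals $\mathrm{Tr}\,B$ up to $O(\epsilon^2)$ per site, and so

$$n\Lambda=\sum_{x\in X_L}\Big[\log\frac{|W'(a_x)|}{\epsilon}+\epsilon\Big(\frac{W''(a_x)\,\Box a_x}{W'(a_x)^2}+\frac{2d}{W'(a_x)}\Big)\Big]+O(n\epsilon^2).$$

At leading order the $a_x$ are independent, taking the values $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$. The coefficient of $\epsilon$ has mean $\frac34D_L+\frac d2$.

Take $L=\mathbb Z^{d-1}\times n\mathbb Z$ with $n\ge2$, so that $D_L=2$. Jensen's inequality and (18) give

$$\frac1n\log\sum_\Phi e^{-n\Lambda}\ \ge\ p^{(d)}+\tfrac32(d-1)\epsilon-O(\epsilon^2),$$

uniformly in $n$. This proves (c). ∎

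**Thin cells, summarized.** A sum over all Bravais cells, ordered by volume, is dominated by long thin cells, whose pressure exceeds that of the infinite lattice.

## 6. Reflections recover the infinite lattice

Symmetric states offer a way around this. For a vector $\mathbf a$ of positive integers, let $H_{\mathbf a}$ be generated by the bond mirrors

$$x_i\mapsto1-x_i,\qquad x_i\mapsto2a_i+1-x_i,\qquad i=1,\dots,d.$$

Its cell is the box $a_1\times\dots\times a_d$. Write $Z_{\mathbf a}$ for its partition sum (2), and set $Z_{\mathbf a}=1$ if some $a_i\le0$. Define the *curvature* of a box as a second difference in every direction,

$$\mathcal C_{\mathbf a}=\sum_{\mathbf s\in\{0,1,2\}^d}\ \prod_i(-1)^{s_i}\binom2{s_i}\ \log Z_{\mathbf a-\mathbf s}.$$

> **Theorem 4.** For every $d$ and $0<\epsilon<\epsilon_0$, the product $e^{p^{(d)}}=\prod_{\mathbf a}e^{\mathcal C_{\mathbf a}}$ converges absolutely. For every $k\ge1$,
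> $$\Big|\,p^{(d)}-\sum_{a_1+\dots+a_d<k+d}\mathcal C_{\mathbf a}\Big|\le\theta^k.\tag{20}$$

*Proof.* Arrows that cross a bond mirror become loops. In (9) only the sets $\Gamma\subset\mathbb Z^d$ lying inside the box therefore contribute.

Let $\mathcal U_{\mathbf b}$ be the sum of $u(\Gamma)$ over translation classes of sets whose smallest enclosing box has $b_1\times\dots\times b_d$ sites. Set $\mathcal U_{(1,\dots,1)}=\log(\epsilon N_0)$. Counting the positions of one box inside another gives

$$\log Z_{\mathbf a}=\sum_{\mathbf b}\mathcal U_{\mathbf b}\prod_i\max(a_i-b_i+1,0).$$

Taking second differences yields $\mathcal C_{\mathbf a}=\mathcal U_{\mathbf a}$. By the definition of the pressure, $p^{(d)}=\sum_{\mathbf b}\mathcal U_{\mathbf b}$. A connected set that spans the box $\mathbf b$ has at least $\sum_i(b_i-1)$ arrows. The bound in (9) then gives both absolute convergence and (20). ∎

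Boxes of at most $n$ sites suffice for $k=\lfloor dn^{1/d}\rfloor-d+1$. For a single Bravais cell of $n$ sites, Minkowski's theorem limits the exponent in (10) to $(d!\,n)^{1/d}$, which is smaller for $d\ge2$ and large $n$.

For $g=e^{j\phi}$, the constants of Appendix B are uniform for complex $j$ near 0. By Cauchy's estimate, the series for the mean field $\partial_jp^{(d)}$ then converges exponentially as well.

## 7. Summary

1. *Weights.* Each subgroup of the space group has its own Hill determinants. Together they define the dynamical zeta function (3).
2. *Time reversal.* In one dimension, (3) is given by one Fredholm determinant and one matrix element of a resolvent.
3. *Higher dimensions.* For translations, tubes give the zeros of $1/\zeta$, and quotients of dimension two or more fix its natural boundary. For $d=2$ the radius of that boundary gives the infinite-volume pressure. For the $\phi^4$ theory with $d\ge3$, the point $e^{-p^{(d)}}$ lies beyond the boundary.
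4. *Predictions.* Small cells determine the infinite-volume theory through (20).

Three questions remain open. Hypothesis (H) covers the Hénon map for $a>8$, but not the value $a=6$ used in [1]. For $d\ge2$ our threshold on $\mu^2$ is large, and we have not tried to optimize it. Finally, for $d\ge2$ and a nontrivial point group we have proved convergence near the origin and Theorem 3(b), but we have not determined the maximal continuation of $\zeta_G$.

## Appendix A. Historical context

Lind [2] introduced the counting zeta function of a $\mathbb Z^d$-action, found natural boundaries in examples, and conjectured them in general. He also observed that periodic points can grow faster than the entropy predicts. Miles [5, 6] and Miles and Ward [7] proved natural boundaries for classes of algebraic actions and full shifts, using the Pólya–Carlson theorem. That theorem needs integer coefficients, which Hill weights do not provide. Ban, Hu, Lin and Lin [8] wrote the counting function of a planar shift of finite type as a product over strips.

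Kim, Lee and Park [9] defined the counting function of $D_\infty$, and evaluated it with finite matrices for shifts of finite type. Theorem 1 is a weighted, infinite-dimensional counterpart of their formula. Its $C_\infty$ part is known from the theory of analytic maps of Ruelle [10] and Rugh [11]; the mirror terms (6) are what we add. Dang and Rivière [12] used the related idea of summing geodesic arcs by a matrix element of a resolvent.

Politi and Torcini [13] used spatiotemporally periodic orbits in numerical work on coupled Hénon maps. The closest earlier construction is that of Cvitanović and Liang [3], whose weights are multiplicative over repeats of a cell.

Labelling states by the roots of $W$ is the anti-integrable limit of Aubry and Abramovici [14]. The integral identity in the proof of Lemma 1 is a form of Good's inversion formula [15]. Fischer and Rugh [16] combined residue calculus with cluster expansions to study transfer operators of coupled analytic maps. The inclusion–exclusion over boxes in section 6 is the finite lattice method of de Neef and Enting [17]. It applies here because the cell of a state with bond mirrors is a box with free boundaries.

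## Appendix B. Cluster expansion

We use the following theorem of Kotecký and Preiss [18]. Let polymers $\Gamma$ carry complex weights $w(\Gamma)$ and a reflexive, symmetric incompatibility relation. Suppose that functions $A,B\ge0$ satisfy, for every $\Gamma$,

$$\sum_{\Gamma'\ \text{incompatible with}\ \Gamma}|w(\Gamma')|\,e^{A(\Gamma')+B(\Gamma')}\le A(\Gamma).$$

Then, for any finite set of polymers, the sum of $\prod w$ over its compatible families is nonzero. The logarithm of that sum is $\sum_C\varphi(C)$, where $C$ runs over clusters, that is, subsets connected under incompatibility. Each $\varphi(C)$ is the alternating sum of the corresponding logarithms over subsets of $C$, and

$$\sum_{C\ \text{incompatible with}\ \Gamma}|\varphi(C)|\,e^{\sum_{\Gamma'\in C}B(\Gamma')}\le A(\Gamma).$$

*Proof of Lemma 2.* At most $\Delta=6d^2$ arrows meet any site: $2d$ leave it, and at most $2d$ arrive from each of at most $2d$ neighbouring orbits. Let $V_0\ge1$ be the total variation of the measure $\langle\cdot\rangle$, and put

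$$\epsilon_0=\frac{\rho}{16e^2d\,\Delta^2V_0^2\,\mathrm{diam}\,\Omega},\qquad\tau=\frac{|\epsilon|\,\mathrm{diam}\,\Omega}{\rho}.$$

For $|\epsilon|<\epsilon_0$ we have $\tau<1/(4d)$. In particular, the hypothesis of Lemma 1 holds for $0<\epsilon<\epsilon_0$.

Attach to the arrow $x\to y$ the variable $\epsilon(\phi_y-\phi_x)/W(\phi_x)$. It has modulus at most $\tau$ on the contour, and vanishes on loops. Expand the product in (8) in these variables. Let $w(\Gamma)$ be the average of the sum of those monomials in which exactly the arrows of $\Gamma$ occur.

Averages factorize over disjoint sets of sites. The average in (8) is therefore the sum of $\prod w(\Gamma)$ over families of connected sets $\Gamma$ with no common vertex. These sets are our polymers.

The series at one site sums to 2 when all $2d$ of its variables equal $1/(4d)$. A site with $k\ge1$ outgoing arrows in $\Gamma$ thus contributes at most $2(4d\tau)^k$. Since $|V(\Gamma)|\le2|\Gamma|$,

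$$|w(\Gamma)|\le(8dV_0^2\tau)^{|\Gamma|}=\Big(\frac{\theta}{2e^2\Delta^2}\Big)^{|\Gamma|}.$$

A connected set of $k$ arrows through $x$ is traced by a closed walk of $2k$ steps from $x$, so there are at most $\Delta^{2k}$ such sets. Hence

$$\sum_{\Gamma:\,x\in V(\Gamma)}|w(\Gamma)|\,e^{|V(\Gamma)|}\,\theta^{-|\Gamma|}\le\sum_{k\ge1}2^{-k}=1.$$

The theorem applies with $A=|V(\Gamma)|$ and $B=|\Gamma|\log(1/\theta)$. We may also include each single site as a polymer of weight zero, with $A=1$.

Let $u(\Gamma)$ be the sum of $\varphi(C)$ over the clusters whose union is $\Gamma$. It depends only on the multigraph $\Gamma$, is analytic in $\epsilon$, and vanishes if $\Gamma$ has a loop. The cluster bound for the single-site polymer at $x$ gives

$$\sum_{\Gamma:\,x\in V(\Gamma)}|u(\Gamma)|\,\theta^{-|\Gamma|}\le1,$$

which implies (9). On an infinite quotient, apply this to an exhausting sequence of finite sets of arrows. ∎
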